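\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Arc-analytic types of Thom mappings]
{Finiteness and moduli of arc-analytic types\\ of Thom mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pairs $(n,p)$ for which the polynomial Thom
map-germs $(\R^n,0)\to(\R^p,0)$ of bounded degree have finitely many
arc-analytic types: they are those with $n\le2$ or $p=1$.
For $n\le2$ finiteness holds for all polynomial germs, even under
blow-analytic equivalence. For $n\ge3$ and $p\ge2$ we give a
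semialgebraically trivial family of Thom germs no two of which are
arc-analytically equivalent. Hence Thom's 2nd Isotopy Lemma has no
arc-analytic or blow-analytic version, even over a generic part of the
parameter space. We also construct an analytic topological submersion
which is not arc-analytically equivalent to any Nash germ.
\end{abstract}

\maketitle

Consider the space $P^d(n,p)$ of polynomial map-germs
$(\R^n,0)\to(\R^p,0)$ of degree at most $d$. Topological finiteness
theorems are known for polynomial functions (T.~Fukuda \cite{fukuda})
and for polynomial mappings in two variables (K.~Aoki \cite{aoki},
C.~Sabbah \cite{sabbah}, S.~Koike \cite{koike}). With three or more
variables there are topological moduli (R.~Thom \cite{thom1},
I.~Nakai \cite{nakai}). Thom's remedy is the $(a_f)$-regularity: by
his 2nd Isotopy Lemma \cite{thom2,gibson}, a family with this
regularity is topologically trivial.

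In real singularity theory one wants homeomorphisms which retain part
of the analytic structure. T.-C.~Kuo \cite{kuo} introduced
blow-analytic equivalence for this purpose and proved its local
finiteness for functions with isolated singularities. A blow-analytic
homeomorphism is arc-analytic in the sense of K.~Kurdyka
\cite{kurdyka}. For arc-analytic homeomorphisms A.~Parusi\'nski and
L.~P\u{a}unescu \cite{pp} proved the generic triviality of families
of sets and of function-germs with arbitrary singularities. In
particular, $P^d(n,1)$ has finitely many arc-analytic types. Thus the
generic triviality given by the 1st Isotopy Lemma holds in the
arc-analytic category.

These results leave open the corresponding question for the 2nd
Isotopy Lemma: does the $(a_f)$-regularity exclude arc-analytic
moduli? The examples of Thom and Nakai say nothing about it, because
their moduli are topological. We know of no earlier treatment of the
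question, and we answer it in all dimensions.

\vspace{3mm}

\noindent{\bf Main Theorem.} {\em For positive integers $n$ and $p$
the following are equivalent.}

(1) {\em For every $d$, $P^d(n,p)$ has finitely many arc-analytic
types.}

(2) {\em For every $d$, the Thom germs in $P^d(n,p)$ have finitely
many arc-analytic types.}

(3) {\em The Thom germs in $P^{15}(n,p)$ have at most countably many
arc-analytic types.}

(4) {\em $n\le2$ or $p=1$.}

\vspace{3mm}

For $(n,p)=(3,2)$ the moduli appear in the family $f_t=(y,g_t)$,
$0<t<1/2$, where
\begin{equation}\label{example}
g_t(x,y,z)=\int_0^z\theta^2(\theta-y)^2(\theta-ty)^2\,d\theta
+y^{10}z+y^{11}(x^2y+x^3z).
\end{equation}
Each $f_t$ is a linear projection composed with a polynomial
homeomorphism, so its topology is as simple as possible.

To distinguish these germs we ask through which points of $f^{-1}(0)$
a given analytic arc of the target can be lifted. The answer defines a
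relation on $f^{-1}(0)$ which is an arc-analytic invariant, and we
show that any divergent diagram of functions can be encoded in it.
The use of orders along analytic arcs as a source of invariants goes
back to T.~Fukui \cite{fukui}, and the use of the dynamics of a
divergent diagram as a source of moduli to \cite{thom1,nakai}. For
finiteness in two variables we follow the method of Sabbah
\cite{sabbah}, carried over to the real case by Koike \cite{koike}:
one modifies the target to flatten the mapping, trivialises the
modified mapping, and descends. We make the trivialisation upstairs
analytic, and this requires control of the fibres of the modification.

We collect definitions and known results in \S1 and introduce the
invariant in \S2. In \S3 we compute it for a class of topological
submersions. We obtain the moduli in \S4 (Theorem I) and blow-analytic
finiteness in two variables in \S5 (Theorem II), and we deduce the
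main theorem in \S6. In \S7 we give an analytic Thom germ with no Nash
model (Theorem III).

\bigskip
\section{Preliminaries.}
\medskip

\subsection{Arc-analytic and blow-analytic equivalence.}
Let $h:U\to U'$ be a homeomorphism between open sets of $\R^n$. We
call it {\em arc-analytic} if $h$ and $h^{-1}$ send analytic arcs to
analytic arcs. No subanalyticity is assumed. We call it
{\em blow-analytic} if there are finite composites $\pi:M\to U$ and
$\pi':M'\to U'$ of blowings-up with smooth centres, and an analytic
isomorphism $H:M\to M'$, such that $\pi'\circ H=h\circ\pi$.

Every germ of an analytic arc lifts through a blowing-up with smooth
centre, so a blow-analytic homeomorphism is arc-analytic. Our
definition is the strictest of the usual variants of Kuo's.

Two germs $f,f':(\R^n,0)\to(\R^p,0)$ are {\em arc-analytically}
(resp.\ {\em blow-analytically}) {\em equivalent} if
$f'\circ\sigma=\tau\circ f$ for germs at $0$ of arc-analytic (resp.\
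blow-analytic) homeomorphisms $\sigma$ and $\tau$ fixing $0$.

\subsection{Thom mappings.}
Let the source and the target of an analytic mapping $f$ be Whitney
stratified so that $f$ maps each stratum submersively into a stratum.
Then $f$ is a {\em Thom mapping} if it has the following
$(a_f)$-regularity. Whenever points $P_i$ of a stratum $X$ tend to a
point $P$ of a stratum $Y$, every limit of the spaces
$\ker d_{P_i}(f|_X)$ contains $\ker d_P(f|_Y)$. A {\em Thom germ} is a
germ with such a representative. A {\em topological submersion} is a
germ which becomes a linear surjection after composition with a
homeomorphism of the source.

\subsection{Resolution and flattening.}
In this subsection varieties are defined over a field $\K$ of
characteristic zero. For a normal crossing divisor $B$ on a smooth
variety $M$, let $\Theta_M(-\log B)$ be the locally free sheaf of
vector fields tangent to $B$.

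\begin{thm}\label{hironaka}
{\em (H.~Hironaka \cite{hironaka}, E.~Bierstone and P.D.~Milman
\cite{bm}).} Let $S\subset\A^p$ be an irreducible closed subvariety,
and let $C$ be a proper closed subset of $S$ containing its singular
points. Let finitely many ideals on $\A^p$ with zero sets in $C$ be
given. There is a composite $\rho:N\to\A^p$ of blowings-up with smooth
centres lying over $C$ such that these ideals become invertible,
$D=\rho^{-1}(C)$ is a simple normal crossing divisor, and the strict
transform $S'$ of $S$ is smooth and has normal crossings with $D$.
\end{thm}

\begin{thm}\label{flattening}
{\em (M.~Raynaud and L.~Gruson \cite{rg}).} Let $X\to S$ be a proper
surjective morphism of irreducible varieties. There is a non-zero ideal
$\mathcal J$ on $S$ such that the strict transform of $X$ is flat over
the blowing-up of $\mathcal J$.
\end{thm}

\begin{thm}\label{jung}
{\em (Hirzebruch--Jung, see \cite[III.5]{bhpv}).} Let $Z\to S'$ be a
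finite surjection from a normal surface to a smooth one, \'etale
outside a normal crossing divisor $D'$. Let $M\to Z$ be the minimal
resolution and $\tilde f:M\to S'$ the composite. Then
$B=\tilde f^{-1}(D')$ has normal crossings, and $d\tilde f$ induces an
isomorphism
$\Theta_M(-\log B)\to\tilde f^*\Theta_{S'}(-\log D')$.
\end{thm}

The last assertion expresses the fact that $\tilde f$ is locally given
by two monomials with independent exponents.

\subsection{The field of convergent Laurent series.}
The field $\R(\{s\})$ of convergent Laurent series, with the valuation
$\ord$, is henselian and has residue field $\R$. We use the following
consequence of the elimination of valued field quantifiers.

\begin{thm}\label{pas}
{\em (J.~Pas \cite{pas}).} A subset of a power of the residue field
which is definable with parameters in the valued field $\R(\{s\})$ is
semialgebraic.
\end{thm}

\bigskip
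\section{Lifting of arcs through the zero fibre.}
\medskip

From now on an {\em arc} is the germ at $s=0$ of an analytic arc. Let
$f:U\to\R^p$ be an analytic mapping on an open set of $\R^n$, and put
$F=f^{-1}(0)$. For an arc $\beta$ in $\R^p$ with $\beta(0)=0$, set
$$
L_f(\beta)=\{\gamma(0)\ |\ \gamma \text{ is an arc in } U
\text{ with } f\circ\gamma=\beta\}\subset F.
$$
Let $L_f^*(\beta)$ be the set of those points of $L_f(\beta)$ which
are not in its interior relative to $F$. We say that two points of $F$
are {\em linked} if they belong to $L_f^*(\beta)$ for one and the same
arc $\beta$. Whether two points are linked does not change when $U$ is
replaced by a smaller open set containing them.

\begin{lem}\label{invariance}
Let $(\sigma,\tau)$ be an arc-analytic equivalence between analytic
germs $f$ and $f'$. Then $\sigma$ induces a homeomorphism of the germs
of the zero fibres, and two points near $0$ are linked for $f$ if and
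only if their images are linked for $f'$.
\end{lem}

\begin{proof}
The first assertion holds because $\tau^{-1}(0)=\{0\}$. Composition
with $\tau$ permutes the arcs at $0\in\R^p$. Composition with $\sigma$
is a bijection from the arcs at a point $P$ to the arcs at $\sigma(P)$.
Since $\tau$ is injective, $f\circ\gamma=\beta$ is equivalent to
$f'\circ\sigma\circ\gamma=\tau\circ\beta$. Hence $\sigma$ carries
$L_f(\beta)$ to $L_{f'}(\tau\circ\beta)$ on a neighbourhood of $0$
which does not depend on $\beta$. The same is then true of $L^*$.
\end{proof}

\begin{lem}\label{semialgebraic}
If $f$ is a Nash mapping on a semialgebraic open set, then the set of
linked pairs is semialgebraic.
\end{lem}

\begin{proof}
An arc is a tuple of elements of the valuation ring of $\R(\{s\})$,
and its value at $0$ is its residue. Order $\R(\{s\})$ by the sign for
small $s>0$. This order is definable, since $a>0$ exactly when $a$ or
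$sa$ is a non-zero square. The equality $f\circ\gamma=\beta$ holds if
and only if $(\gamma,\beta)$ satisfies, in this ordered field, the
polynomial equations and inequalities defining the graph of $f$. Thus
$P\in L_f(\beta)$ is a first order condition on $(P,\beta)$, and so is
$P\in L^*_f(\beta)$. Theorem \ref{pas} now applies.
\end{proof}

\bigskip
\section{Topological submersions attached to a divergent diagram.}
\medskip

Let $A\subset\R$ be a set of $r\ge1$ numbers, and let $\Omega$ be a
connected open neighbourhood of $0$ in $\R^m$. Let
$$
\Phi(x,\zeta)=\sum_{j=0}^{r-1}c_j(x)\zeta^j ,
$$
where the $c_j$ are analytic on $\Omega$ and bounded together with
their first derivatives. We assume that each of the functions
$\varphi_a=\Phi(\cdot,a)$, $a\in A$, is non-constant. By Lagrange
interpolation any $r$ non-constant analytic germs arise in this way.
Put
$$
\Pi(y,z)=\prod_{a\in A}(z-ay)^2,\qquad
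R(x,y,z)=\sum_{j=0}^{r-1}c_j(x)\,y^{2r+6-j}z^j,
$$
\begin{equation}\label{defg}
g(x,y,z)=\int_0^z\Pi(y,\theta)\,d\theta+y^{2r+4}z+R(x,y,z).
\end{equation}
For integers $k\ge0$ and $p\ge k+2$ we consider
\begin{equation}\label{deff}
f(x,y,z,u)=(y,\ g(x,y,z),\ u,\ 0)\in\R^2\times\R^k\times\R^{p-k-2},
\end{equation}
where $x\in\Omega$, $u\in\R^k$, and $(y,z)$ lies in a small disc.
Since $g(x,0,z)=z^{2r+1}/(2r+1)$, the zero fibre is
$F=\{y=z=u=0\}$. We identify it with $\Omega$.

\begin{lem}\label{thom}
The mapping $f$ is a Thom mapping. It is the composite of the open
embedding $(x,y,z,u)\mapsto(x,y,g,u)$ and a linear mapping of rank
$k+2$.
\end{lem}

\begin{proof}
Write $\varrho=|(y,z)|\le1$ and $b=1+2\max_{a\in A}|a|$. If
$|z|\ge b|y|$, then $\Pi\ge(z/2)^{2r}$. Otherwise $|y|$ is comparable
with $\varrho$. Hence $\Pi+y^{2r+4}\ge2c\varrho^{2r+4}$ for some
$c>0$. As $R$ is homogeneous of degree $2r+6$ in $(y,z)$, we have for
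small $\varrho$
\begin{equation}\label{estimate}
\partial_zg\ge c\varrho^{2r+4},\qquad
|\partial_xg|=O(\varrho^{2r+6}).
\end{equation}
Therefore $g$ is strictly increasing in $z$, and the second assertion
follows.

Let $\Sigma=\{y=z=0\}$. Stratify the source and the target by the
successive differences of the linear flags
$$
\{0\}\subset F\subset\Sigma\subset\R^{m+2+k},\qquad
\{0\}\subset0\times\R^k\subset\R^2\times\R^k\subset\R^p .
$$
These are Whitney stratifications, and $f$ maps strata submersively
into strata. On the strata inside $\Sigma$ the kernel of the
differential is contained in the $x$-space. Outside $\Sigma$ it is
spanned by the vectors
$\partial_{x_i}-(\partial_{x_i}g/\partial_zg)\partial_z$. By
\eqref{estimate} it tends to the $x$-space as we approach $\Sigma$.
This is the $(a_f)$-regularity.
\end{proof}

So the topology of $f$ does not depend on the functions $\varphi_a$.
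The lifting of arcs does.

\begin{prop}\label{linked}
Two points $\xi,\xi'\in\Omega$ are linked for $f$ if and only if
$\varphi_a(\xi)=\varphi_a(\xi')$ for some $a\in A$.
\end{prop}

The last $p-2$ components of an arc $\beta$ either make $L_f(\beta)$
empty or have no effect on it. In the proof we may therefore assume
that $f=(y,g)$. Put $q(\zeta)=\int_0^\zeta\Pi(1,\theta)\,d\theta$.
This polynomial is strictly increasing, and $q-q(a)$ has a zero of
order exactly $3$ at each $a\in A$. With $\zeta=z/y$ we have
\begin{equation}\label{chart}
g/y^{2r+1}=q(\zeta)+y^4\zeta+y^5\Phi(x,\zeta).
\end{equation}

Let $\gamma=(x,y,z)$ be an arc with $\gamma(0)\in F$. We call it
{\em special} if $y\not\equiv0$ and
$\ord(z-ay)>\frac83\ord y$ for some $a\in A$.

\begin{lem}\label{move}
If $\gamma$ is not special, then $\gamma(0)$ is an interior point of
$L_f(f\circ\gamma)$.
\end{lem}

\begin{proof}
This is clear if $y\equiv z\equiv0$. Otherwise let
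$l=\min(\ord y,\ord z)\ge1$. Each of the series $z-ay$, $a\in A$, has
order at least $l$. At most one of them has larger order, and this can
happen only if $l=\ord y$. Let $\delta$ be one of these series of
maximal order, and write $\ord\delta=l+e$. Since $\gamma$ is not
special, $0\le e\le5l/3$. Along $\gamma$ we therefore have
\begin{equation}\label{orders}
\begin{split}
\ord\Pi&=2rl+2e<(2r+4)l,\\
\ord(\delta\Pi)&=(2r+1)l+3e\le(2r+6)l .
\end{split}
\end{equation}
For $\varepsilon\in\R^m$ and $w\in\R$ consider
$$
E(s,\varepsilon,w)=
\frac{g(x+\varepsilon,y,z+\delta w)-g(x,y,z)}{\delta\,\Pi(y,z)} ,
$$
where $x,y,z,\delta$ are functions of $s$. By \eqref{defg},
\begin{multline*}
E=\int_0^w\prod_{a\in A}\Bigl(1+\frac{\theta\delta}{z-ay}\Bigr)^2
d\theta+\frac{y^{2r+4}}{\Pi}\,w\\
+\frac{R(x+\varepsilon,y,z+\delta w)-R(x,y,z)}{\delta\Pi}.
\end{multline*}
The quotients $\delta/(z-ay)$ are analytic, and the last numerator is
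divisible by $s^{(2r+6)l}$. By \eqref{orders}, $E$ is analytic at the
origin. Clearly $E(s,0,0)=0$. Moreover
$\partial_wE(s,0,0)=\partial_zg(\gamma)/\Pi$. This equals $1$ at
$s=0$, because $\partial_zg(\gamma)-\Pi$ has order at least $(2r+4)l$.

The implicit function theorem gives an analytic solution
$w(s,\varepsilon)$ of $E=0$. For each small $\varepsilon$, the arc
$(x+\varepsilon,\,y,\,z+\delta w(\cdot,\varepsilon))$ is a lift of
$f\circ\gamma$. Since $\delta(0)=0$, it passes through the point
$x(0)+\varepsilon$ of $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linked}]
Let $\xi\in L_f^*(\beta)$, and let $\gamma=(x,y,z)$ be a lift of
$\beta=(\beta_1,\beta_2)$ through $\xi$. By Lemma \ref{move} it is
special. Hence $\zeta=a+\eta$ with $a\in A$ and
$\ord\eta>\frac53\ord y$. Both $\eta^3$ and $y^4\eta$ have order
greater than $5\ord y$. As $y=\beta_1$, \eqref{chart} gives
\begin{equation}\label{expansion}
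\beta_2/\beta_1^{2r+1}
=q(a)+a\beta_1^4+\varphi_a(\xi)\beta_1^5+o(\beta_1^5).
\end{equation}
Since $q$ is injective, $\beta$ determines first $a$ and then
$\varphi_a(\xi)$. This proves the ``only if'' part.

Conversely, fix $a\in A$ and $\xi\in\Omega$, and let
$\beta(s)=(s,g(\xi,s,as))$. We claim that $L_f(\beta)$ is the level
set $\{\varphi_a=\varphi_a(\xi)\}$. If $\xi'$ is in this set, then
$(\xi',s,as)$ is a lift of $\beta$ by \eqref{chart}. On the other
hand, every lift has the form $(x(s),s,s\zeta(s))$ with $\zeta$
analytic, and it satisfies
$$
q(\zeta)-q(a)+s^4(\zeta-a)
+s^5\bigl(\Phi(x,\zeta)-\varphi_a(\xi)\bigr)=0.
$$
Setting $s=0$ we get $\zeta(0)=a$. If $\zeta-a$ had order $1$, then
$q(\zeta)-q(a)$ would have order $3$ and the other terms order at
least $5$, which is impossible. So $\ord(\zeta-a)\ge2$, and the
coefficient of $s^5$ gives $\varphi_a(x(0))=\varphi_a(\xi)$. This
proves the claim. The level sets of $\varphi_a$ have empty interior,
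so $L_f^*(\beta)=L_f(\beta)$, and any two points of this set are
linked.
\end{proof}

\bigskip
\section{Moduli for Thom mappings.}
\medskip

Let $n\ge3$ and $p\ge2$. Put $k=\min(n-3,p-2)$ and $m=n-2-k\ge1$. For
$t\in I=(0,1/2)$ we apply the construction of \S3 to
$$
A=\{0,t,1\},\qquad \Omega=(-1/2,1/2)^m,\qquad
\Phi(x,\zeta)=x_1^2+\zeta x_1^3 .
$$
Then $g$ is the polynomial $g_t(x_1,y,z)$ of \eqref{example}, and
\eqref{deff} defines $f_t\in P^{15}(n,p)$.

\vspace{3mm}

\noindent{\bf Theorem I.} (1) {\em The polynomial mapping
$(P,t)\mapsto(f_t(P),t)$ is a Thom mapping near $\{0\}\times I$, for
stratifications which are products with $I$ and have $\{0\}\times I$
as a stratum. The family is semialgebraically trivial. If $n>p$, each
$f_t$ is a topological submersion.}

(2) {\em If $t,t'\in I$ and $t\ne t'$, then the germs $f_t$ and
$f_{t'}$ are not arc-analytically equivalent.}

\begin{proof}
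The estimates \eqref{estimate} are uniform in $t\in I$, and
$(x,y,z,u,t)\mapsto(x,y,g_t,u,t)$ is a semialgebraic open embedding.
So (1) follows from the proof of Lemma \ref{thom}.

For $0\le a\le1$, the function $\xi^2+a\xi^3$ is strictly monotone on
each of $(-1/2,0]$ and $[0,1/2)$. Its level sets near $0$ are the
orbits of an analytic involution
$$
\iota_a(\xi)=-\xi-a\xi^2+O(\xi^3).
$$
For small $\xi\ne0$ we have
\begin{equation}\label{between}
\iota_1(\xi)<\iota_t(\xi)<\iota_0(\xi).
\end{equation}
By Proposition \ref{linked}, two points near $0$ with first
coordinates $\xi$ and $\xi'$ are linked for $f_t$ if and only if
$\xi'\in\{\xi,\iota_0(\xi),\iota_t(\xi),\iota_1(\xi)\}$.

Suppose that $f_t$ and $f_{t'}$ are arc-analytically equivalent. Let
$\sigma$ be the homeomorphism of $(\R^m,0)$ given by Lemma
\ref{invariance}. The points $(\xi,x')$ and $(\xi,0)$ are linked. So,
for fixed $\xi$, the first coordinate of $\sigma(\xi,x')$ takes
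finitely many values as $x'$ runs over a small ball, and hence is
constant. We denote it by $h(\xi)$. The same argument applies to
$\sigma^{-1}$, so $h$ is a germ of a homeomorphism of $(\R,0)$.

Let $a\in\{0,t,1\}$. For small $\xi>0$ there is a unique
$a'\in\{0,t',1\}$ with $h(\iota_a(\xi))=\iota_{a'}(h(\xi))$. By
continuity $a'$ does not depend on $\xi$. Since $\iota_a$ and
$\iota_{a'}$ are involutions exchanging the two sides of $0$, the
equality holds for $\xi<0$ too. As $h$ is monotone, \eqref{between}
shows that $a\mapsto a'$ sends $(0,t,1)$ either to $(0,t',1)$ or to
$(1,t',0)$.

Now $\iota_a\circ\iota_b(\xi)=\xi+(b-a)\xi^2+O(\xi^3)$. If
$G(\xi)=\xi+c\xi^2+O(\xi^3)$ with $c\ne0$, then
$1/G(\xi)-1/\xi\to-c$ as $\xi\to0$. Hence every non-zero orbit of $G$
which tends to $0$ satisfies
\begin{equation}\label{orbit}
\lim_{j\to\infty}j\,|G^j(\xi)|=1/|c| .
\end{equation}
Put $G_1=\iota_t\circ\iota_0$ and $G_2=\iota_1\circ\iota_0$, and fix a
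small $\xi>0$. Both orbits of $\xi$ decrease to $0$. By \eqref{orbit},
$t$ is the supremum of the numbers $\kappa>0$ such that
$$
|G_1^j(\xi)|<|G_2^{\lfloor\kappa j\rfloor}(\xi)|
\quad\text{for all large } j.
$$
This condition is preserved by conjugation by $h$. For the conjugates
of $G_1$ and $G_2$, the values of $|c|$ are $t'$ and $1$ in the first
case, and $1-t'$ and $1$ in the second. Therefore $t=t'$ or $t=1-t'$.
The latter is impossible for $t,t'\in I$.
\end{proof}

\begin{rem}
The estimate \eqref{estimate} is a real one. We do not know whether
arc-analytic moduli can occur if the complexification is also required
to be a Thom mapping.
\end{rem}

\bigskip
\section{Finiteness on blow-analytic types in two variables.}
\medskip

In this section no regularity is assumed. In particular, the germs may
contract curves.

\vspace{3mm}

\noindent{\bf Theorem II.} {\em Let $n\le2$. For all $p$ and $d$ there
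is a finite partition of $P^d(n,p)$ into connected Nash manifolds
$Q_i$ such that any two germs in the same $Q_i$ are blow-analytically
equivalent.}

\vspace{3mm}

We first put a single mapping into a monomial form. For morphisms
between smooth surfaces such forms are known from S.~Akbulut and
H.~King \cite{ak} and from S.D.~Cutkosky and O.~Piltant \cite{cp}. We
need an embedded version over a field which is not algebraically
closed, and we derive it by Jung's method.

\begin{lem}\label{model}
Let $\K$ be a field of characteristic zero, let $n\le2$, and let
$f:\A^n\to\A^p$ be a non-constant morphism with $f(0)=0$. Let $S$ be
the closure of its image. There are a closed subset $C\subset S$ with
$0\in C$ and $\dim C\le1$, and a commutative diagram
$$
\begin{CD}
M @>{\tilde f}>> S'\subset N\\
@V{\pi}VV @VV{\rho}V\\
\A^n @>{f}>> S\subset\A^p
\end{CD}
$$
with the following properties.

{\em (1)} $\rho$, $S'$ and $D=\rho^{-1}(C)$ are as in Theorem
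\ref{hironaka}, and the ideal of $0\in\A^p$ becomes invertible on $N$.

{\em (2)} $\pi$ is a composite of blowings-up at closed points. Near
$\pi^{-1}(0)$ the divisor $B=\tilde f^{-1}(D)$ has normal crossings,
and $\pi^{-1}(0)$ is a union of components of $B$.

{\em (3)} $d\tilde f:\Theta_M(-\log B)\to
\tilde f^*\Theta_{S'}(-\log(D\cap S'))$ is surjective along
$\pi^{-1}(0)$.
\end{lem}

\begin{proof}
Suppose first that $\dim S=2$. Let $X_0$ be the projective plane blown
up at $0\in\A^2$, and let $X\subset X_0\times S$ be the closure of the
graph of $f$. Then $X\to S$ is proper, surjective and generically
finite. Take $\mathcal J$ as in Theorem \ref{flattening}. The strict
transform of $X$ is flat, proper and generically finite over the
blowing-up of $\mathcal J$, hence finite over it.

Choose a proper closed subset $C\subset S$ which contains $0$, the
singular points of $S$ and the zeros of $\mathcal J$, and outside which
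$X\to S$ is finite and \'etale. Apply Theorem \ref{hironaka} to the
ideal of $0$ and to the inverse image of $\mathcal J$ in
$\mathcal O_{\A^p}$. Then $S'$ dominates the blowing-up of
$\mathcal J$. By the finiteness just noted, the normalisation $Z$ of
$S'$ in the function field of $X$ has a proper birational morphism to
$X$. Moreover $Z\to S'$ is \'etale outside $D\cap S'$.

Let $M$ be the part of the minimal resolution of $Z$ lying over
$\A^2$. Then $\pi:M\to\A^2$ is a proper birational morphism of smooth
surfaces, hence a composite of blowings-up at points. It factors
through the blowing-up of $0$, so $\pi^{-1}(0)$ is a divisor. This
divisor lies in $B$ because $f(0)\in C$. The remaining assertions
follow from Theorem \ref{jung}.

Suppose next that $\dim S=1$. Let $C$ consist of $0$ and the singular
points of $S$, and apply Theorem \ref{hironaka} to the ideal of $0$.
Then $S'$ is the normalisation of $S$, so $f$ lifts to $S'$. If $n=1$,
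let $\pi$ be the identity. If $n=2$, blow up the origin, and then
points over it, until $B$ has normal crossings along $\pi^{-1}(0)$. At
every point of $\pi^{-1}(0)$, a local equation of $D\cap S'$ pulls back
to a non-constant monomial times a unit. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem II]
By Noetherian induction it is enough to prove the following. Every
irreducible real algebraic subset $T$ of $P^d(n,p)$ has a non-empty
nonsingular Zariski open subset $T^\circ$ on each connected component
of which any two germs are blow-analytically equivalent.

We may assume $T\ne\{0\}$. Apply Lemma \ref{model} to the generic
member of $T$, over $\K=\R(T)$. Over a sufficiently small $T^\circ$
the diagram extends to a family of diagrams. We may assume that the
centres, $M$, $N$ and $S'$ are smooth over $T^\circ$, that the normal
crossings are relative ones, that $\dim C_t\le1$ for all $t$, and that
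(1)--(3) hold relative to $T^\circ$.

We pass to real points. Two points of a component of $T^\circ$ are
joined by a piecewise analytic path. The equivalences constructed
below lift to the fixed manifolds $M_t$ and $N_t$, so they can be
composed. It therefore suffices to pull the family back to an interval
and to compare $f_0$ with $f_t$ for small $t$. We write $M$, $N$, $S'$,
$D$, $B$ for the total spaces over the interval, and regard $\pi$ and
$\rho$ as mappings to $\R^n$ and $\R^p$.

\vspace{2mm}

\noindent{\em A vector field on $N$.} We construct an analytic vector
field $w$ near the compact set $\rho_0^{-1}(0)$ such that
\begin{equation}\label{field}
w(t)=1,\qquad w(|\rho|^2)=0,\qquad
w \text{ is tangent to } D \text{ and to } S' .
\end{equation}
At a point of $\rho_0^{-1}(0)$ choose coordinates $(t,v_1,\dots,v_p)$
in which the components of $D$ through that point, and $S'$ if it
passes there, are defined by the vanishing of some of the $v_i$. By
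(1) the components of $\rho$ generate the ideal of a non-constant
monomial $\mu$ in the equations of $D$. At real points, therefore,
$|\rho|^2=\mu^2e$ with $e$ analytic and positive. If $v_1$ occurs in
$\mu$ with exponent $\alpha>0$, replace $v_1$ by $v_1e^{1/(2\alpha)}$.
In the new coordinates $\partial/\partial t$ satisfies \eqref{field}.

The differences of such local solutions are sections of a coherent
sheaf, namely that of the vector fields tangent to $D$ and $S'$ which
annihilate $t$ and $|\rho|^2$. By Theorem B for real analytic manifolds
\cite{cartan,grauert}, the local solutions can be corrected so as to
glue to a field $w$.

\vspace{2mm}

\noindent{\em A vector field on $M$.} By (3) and Theorem B there is an
analytic vector field $v$ near $\pi_0^{-1}(0)$, tangent to $B$, with
$d\tilde f(v)=w\circ\tilde f$. In particular $v(t)=1$, and by (2) $v$
is tangent to $\pi^{-1}(0)$.

As in \cite{kuo}, we integrate these fields. For small $t$ we obtain
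an analytic isomorphism $H$ between neighbourhoods of $\pi_0^{-1}(0)$
in $M_0$ and $\pi_t^{-1}(0)$ in $M_t$, and an analytic isomorphism $K$
between neighbourhoods of $\rho_0^{-1}(0)$ in $N_0$ and
$\rho_t^{-1}(0)$ in $N_t$. They satisfy
\begin{equation}\label{upstairs}
\tilde f_t\circ H=K\circ\tilde f_0 .
\end{equation}

\vspace{2mm}

\noindent{\em Descent.} Near the origin, $\pi_0$ and $\pi_t$ contract
only the inverse images of $0$, and these correspond under $H$. So $H$
induces a blow-analytic homeomorphism $\sigma$ of $(\R^n,0)$.

We show that $K$ maps each fibre $\rho_0^{-1}(P)$, for $P$ near $0$,
into a fibre of $\rho_t$. If $P\notin C_0$, the fibre is a point. Let
$P\in C_0$. A real blowing-up with smooth centre is a proper
surjection with connected fibres, so $\rho_0^{-1}(P)$ is connected. By
\eqref{field},
$$
\rho_t\bigl(K(\rho_0^{-1}(P))\bigr)\subset
\{P'\in C_t\ |\ |P'|=|P|\}.
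$$
Since $\dim C_t\le1$, the right hand side is finite for small $|P|$.
The left hand side is connected, so it is a point. The same argument
applies to $K^{-1}$. As $\rho_0$ and $\rho_t$ are proper surjections,
$K$ induces a blow-analytic homeomorphism $\tau$ of $(\R^p,0)$.
Finally \eqref{upstairs} gives $f_t\circ\sigma=\tau\circ f_0$.
\end{proof}

\bigskip
\section{Proof of the main theorem.}
\medskip

The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are obvious.
If $n\ge3$ and $p\ge2$, Theorem I gives uncountably many arc-analytic
types of Thom germs in $P^{15}(n,p)$. Hence (3) implies (4).

Assume (4). If $n\le2$, then (1) follows from Theorem II, since
blow-analytic homeomorphisms are arc-analytic. If $p=1$, then (1)
follows from the theorem of Parusi\'nski and P\u{a}unescu \cite{pp}
that the polynomial function-germs of degree at most $d$ fall into
finitely many classes under arc-analytic homeomorphisms of the source.
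\qed

\begin{rem}
For $p=1$ and $n\ge3$ we claim nothing about blow-analytic equivalence.
That is Kuo's problem for functions with non-isolated singularities;
see \cite{parusinski}.
\end{rem}

\bigskip
\section{An analytic Thom germ without a Nash model.}
\medskip

Every analytic function-germ is topologically equivalent to a
polynomial (M.~Bilski, A.~Parusi\'nski and G.~Rond \cite{bpr}), and a
topological submersion is by definition topologically equivalent to a
linear mapping. Proposition \ref{linked} shows that the arc-analytic
type of such a submersion may nevertheless be transcendental.

\vspace{3mm}

\noindent{\bf Theorem III.} {\em There is an analytic Thom germ
$(\R^4,0)\to(\R^2,0)$ which is a topological submersion and is not
arc-analytically equivalent to any Nash germ.}

\begin{proof}
Let $\psi(\xi)=\Gamma(1+\xi)-1$, where $\Gamma$ is Euler's function.
By H\"older's theorem \cite{holder}, $\psi$ satisfies no algebraic
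differential equation. Let $f=(y,g)$ be the mapping of \S3 with $m=2$,
$A=\{1,2,3,4\}$ and
$$
\varphi_1=x_1,\qquad\varphi_2=x_2,\qquad\varphi_3=x_1+x_2,\qquad
\varphi_4=x_2-\psi(x_1).
$$
By Lemma \ref{thom} it is a Thom germ and a topological submersion.
Since $\psi'(0)\ne0,-1$, we can choose $\Omega$ so that
$(\varphi_a,\varphi_b)$ is injective on $\Omega$ for all $a\ne b$.

Suppose that $f$ is arc-analytically equivalent to a Nash germ. By
Lemmas \ref{invariance} and \ref{semialgebraic} and Proposition
\ref{linked}, there is a homeomorphism $\sigma$ from an open
neighbourhood of $0$ in $\Omega$ onto a semialgebraic set $W$ such that
the union $\mathcal R$ of the four relations
$$
\mathcal R_a=\{(\sigma(x),\sigma(x'))\ |\
\varphi_a(x)=\varphi_a(x')\}\subset W\times W
$$
is semialgebraic. Let $\Delta$ be the diagonal. The sets
$\mathcal R_a\setminus\Delta$ are pairwise disjoint and closed in
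$\mathcal R\setminus\Delta$. Each is therefore a union of connected
components of $\mathcal R\setminus\Delta$. Hence every $\mathcal R_a$
is semialgebraic.

Put $O=\sigma(0,0)$ and $P_\xi=\sigma(\xi,0)$. The connected component
through $O$ of the $\mathcal R_2$-class of $O$ is semialgebraic and
homeomorphic to an open interval. Identify it semialgebraically with
an interval, and let $\lambda(\xi)$ be the number corresponding to
$P_\xi$. Then $\lambda$ is continuous and strictly monotone.

We use the classical construction of addition from a parallel $3$-web.
For small $\xi$ and $\xi'$, each of the following points is the unique
point of $W$ with the stated property:

\vspace{2mm}

$\sigma(0,\xi')$ is $\mathcal R_1$-related to $O$ and
$\mathcal R_3$-related to $P_{\xi'}$;

$\sigma(\xi,\xi')$ is $\mathcal R_1$-related to $P_\xi$ and
$\mathcal R_2$-related to $\sigma(0,\xi')$;

$P_{\xi+\xi'}$ is $\mathcal R_2$-related to $O$ and
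$\mathcal R_3$-related to $\sigma(\xi,\xi')$.

\vspace{2mm}

\noindent Also, $\xi'=\psi(\xi)$ if and only if $\sigma(\xi,\xi')$ is
$\mathcal R_4$-related to $O$. Consequently there are semialgebraic
functions $\Lambda$ and $\Psi$ such that near $0$
\begin{equation}\label{addition}
\lambda(\xi+\xi')=\Lambda(\lambda(\xi),\lambda(\xi')),\qquad
\lambda\circ\psi=\Psi\circ\lambda .
\end{equation}

The function $\Lambda$ is Nash outside a closed semialgebraic set of
dimension at most $1$, and the monotone function $\lambda$ is
differentiable almost everywhere. Choose $b$ very close to $0$ such
that $\lambda'(b)$ exists and the line $\R\times\{\lambda(b)\}$ meets
that set in finitely many points. By \eqref{addition}, for all small
$\xi$ outside a finite set, $\lambda$ is differentiable at $\xi$ and
$$
\lambda'(\xi)
=\partial_2\Lambda(\lambda(\xi-b),\lambda(b))\,\lambda'(b).
$$
Since $\lambda(\xi-b)=\Lambda(\lambda(\xi),\lambda(-b))$, this reads
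$\lambda'=V\circ\lambda$ with $V$ semialgebraic. The function $V$
vanishes on no interval, because $\lambda$ is injective. After
enlarging the finite set, $V$ is Nash and non-zero at the remaining
values of $\lambda$, and $\lambda$ is analytic there.

Choose an interval $J$ near $0$ such that $J$ and $\psi(J)$ avoid the
finite set and $\Psi$ is Nash on $\lambda(J)$. Differentiating the
second equality of \eqref{addition} on $J$, we get
$$
\psi'=V_1\circ\lambda,\qquad \psi''=(V_1'V)\circ\lambda,\qquad
\text{where } V_1=\frac{\Psi'\,V}{V\circ\Psi}.
$$
The Nash functions $V_1$ and $V_1'V$ of one variable are algebraically
dependent over $\R$. So are $\psi'$ and $\psi''$, which contradicts
H\"older's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} S.~Akbulut and H.~King, {\em Topology of real algebraic
sets}, MSRI Publications 25, Springer, 1992.

\bibitem{aoki} K.~Aoki, {\em On topological types of polynomial map
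germs of plane to plane}, Mem. School Sci. Engrg. Waseda Univ.
{\bf 44} (1980).

\bibitem{bhpv} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
{\em Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{bm} E.~Bierstone and P.D.~Milman, {\em Canonical
desingularization in characteristic zero by blowing up the maximum
strata of a local invariant}, Invent. Math. {\bf 128} (1997).

\bibitem{bpr} M.~Bilski, A.~Parusi\'nski and G.~Rond, {\em Local
topological algebraicity of analytic function germs}, J. Algebraic
Geom. {\bf 26} (2017).

\bibitem{cartan} H.~Cartan, {\em Vari\'et\'es analytiques r\'eelles et
vari\'et\'es analytiques complexes}, Bull. Soc. Math. France {\bf 85}
(1957).

\bibitem{fukuda} T.~Fukuda, {\em Types topologiques des polyn\^omes},
Publ. Math. IHES {\bf 46} (1976).

\bibitem{fukui} T.~Fukui, {\em Seeking invariants for blow-analytic
equivalence}, Compositio Math. {\bf 105} (1997).

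\bibitem{gibson} C.G.~Gibson, K.~Wirthm\"uller, A.A.~du Plessis and
E.J.N.~Looijenga, {\em Topological stability of smooth mappings},
Lecture Notes in Math. 552, Springer, 1976.

\bibitem{grauert} H.~Grauert, {\em On Levi's problem and the imbedding
of real-analytic manifolds}, Ann. of Math. {\bf 68} (1958).

\bibitem{hironaka} H.~Hironaka, {\em Resolution of singularities of an
algebraic variety over a field of characteristic zero I, II}, Ann. of
Math. {\bf 79} (1964).

\bibitem{holder} O.~H\"older, {\em Ueber die Eigenschaft der
Gammafunction keiner algebraischen Differentialgleichung zu
gen\"ugen}, Math. Ann. {\bf 28} (1887).

\bibitem{koike} S.~Koike, {\em Finiteness theorem on
Blow-semialgebraic triviality for a family of 3-dimensional algebraic
sets}, arXiv preprint, 2007.

\bibitem{kuo} T.-C.~Kuo, {\em On classification of real
singularities}, Invent. Math. {\bf 82} (1985).

\bibitem{kurdyka} K.~Kurdyka, {\em Ensembles semi-alg\'ebriques
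sym\'etriques par arcs}, Math. Ann. {\bf 282} (1988).

\bibitem{nakai} I.~Nakai, {\em On topological types of polynomial
mappings}, Topology {\bf 23} (1984).

\bibitem{parusinski} A.~Parusi\'nski, {\em Algebro-geometric
equisingularity of Zariski}, arXiv:2010.08927.

\bibitem{pp} A.~Parusi\'nski and L.~P\u{a}unescu, {\em Arc-wise
analytic stratification, Whitney fibering conjecture and Zariski
equisingularity}, Adv. Math. {\bf 309} (2017).

\bibitem{pas} J.~Pas, {\em Uniform $p$-adic cell decomposition and
local zeta functions}, J. Reine Angew. Math. {\bf 399} (1989).

\bibitem{rg} M.~Raynaud and L.~Gruson, {\em Crit\`eres de platitude et
de projectivit\'e}, Invent. Math. {\bf 13} (1971).

\bibitem{sabbah} C.~Sabbah, {\em Le type topologique \'eclat\'e d'une
application analytique}, Proc. Sympos. Pure Math. {\bf 40}, Part 2,
Amer. Math. Soc., 1983.

\bibitem{thom1} R.~Thom, {\em La stabilit\'e topologique des
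applications polynomiales}, Enseign. Math. {\bf 8} (1962).

\bibitem{thom2} R.~Thom, {\em Ensembles et morphismes stratifi\'es},
Bull. Amer. Math. Soc. {\bf 75} (1969).

\end{thebibliography}

\end{document}
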